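\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vare}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}

\begin{document}

\title{On the maximal length of steepest descent curves in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
{\bf Abstract.} Let $\ga\subset\rn$ be a bounded, linearly ordered set such that the distance from each point does not decrease along the later points. It is proved that the length of $\ga$ is at most $2^{n+10}\diam\ga$, and at most $2^{n+2}\diam\ga$ when $\ga$ is a path. These bounds are optimal, up to an absolute constant, inside every $n$-dimensional convex body. In the unit ball the maximal length of such paths, which is also the maximal length of the gradient trajectories of convex functions, is $(\kappa+o(1))2^n$ for a constant $1\le\kappa\le8$.

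\bigskip

{\bf R\'esum\'e.} La longueur d'une courbe auto-contractante de $\rn$, continue ou non, ne d\'epasse pas $2^{n+10}$ fois son diam\`etre. Cet ordre de grandeur est optimal dans tout corps convexe de dimension $n$. Pour les courbes continues de la boule unit\'e, la longueur maximale est \'equivalente \`a $\kappa2^n$, avec $1\le\kappa\le8$.
\end{small}

\medskip

\emph{Mathematics Subject Classifications. Primary} 52A20; \emph{Secondary} 52A38, 52A40, 37C10.

\emph{Key words and phrases.} Steepest descent curves, self-contracted curves, mean width.

\section{Introduction}

Let $f$ be a smooth quasi convex function on $\rn$ and let $\ga$ be an arc of a nonconstant solution to
$$\dot x(t)=\nabla f(x(t)),$$
ordered by increasing time. The part of $\ga$ before $x(t)$ lies in a convex sub level set of $f$, and $\dot x(t)$ is an outer normal to that set. Therefore
\begin{equation}\label{se}
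x_1,x_2,x_3\in\ga,\quad x_1\prec x_2\prec x_3\quad\Longrightarrow\quad |x_2-x_1|\le|x_3-x_1|.
\end{equation}
A bounded, linearly ordered set with this property will be called a {\bf self expanding set}. If it is also closed and connected, it is a {\bf self expanding path} (SEP). With the order reversed, these are the self-contracted curves of \cite{DLS}.

Longinetti, Manselli and Venturi \cite[theorem 4.10]{LMV} proved that every SEP is a Lipschitz curve when it is parameterized by the mean width $w$ of the convex hulls of its initial parts, and that its length satisfies
\begin{equation}\label{old}
\|\ga\|\le c^{(1)}_n\,w(\co\ga),\qquad c^{(1)}_n\le(n-1)\,n^{n/2}\frac{\omega_n}{\omega_{n-1}},
\end{equation}
where $\omega_n$ is the measure of $S^{n-1}$. For rectifiable curves \eqref{old} is due to Manselli and Pucci \cite{MP}, who also found the best planar constant $c_2^{(1)}=\pi$. Finiteness of the length without connectedness was proved in \cite{DDDL}, and for arbitrary norms in \cite{ST}. The disconnected case covers proximal sequences \cite{DDDL} and gradient descent with small steps \cite{GBR}; the bounds in \cite{GBR} have order $2^{O(n\log n)}$.

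The true growth is known to be exponential. Hall, Prymak and Sujsuntinukul \cite[\S6]{HPS} proved an estimate, announced by Nazarov, by which a cone containing its dual has Gaussian measure at least about $2.32^{-n}$. Inserted in the argument of \cite{MP}, it gives an exponential bound for the length. I also recall an informal account by S.~Bubeck of unpublished work by O.~Angel, S.~Bubeck, T.~Merch\'an Rodr\'iguez and F.~Nazarov, with lower bound $2^n$ and upper bound about $2.29^n$ in the unit ball. That work is not used here, and no priority is claimed for a lower bound of order $2^n$.

Two results are obtained in this paper.

The first is the exact order of the maximal length, with no polynomial factor in $n$ and with no connectedness assumption. Every self expanding set in $\rn$ satisfies
\begin{equation}\label{new}
\|\ga\|\le2^{n+10}\diam\ga
\end{equation}
(theorem \ref{main}). If $K$ is a convex body with interior points and $L(K)$ is the supremum of the lengths of the SEP contained in $K$, then (theorem \ref{order})
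$$2^{n-1}\diam K\le L(K)\le2^{n+2}\diam K .$$
So the size of $L(K)$ is governed by the diameter of $K$, rather than by its mean width. For comparison, \eqref{old} with its best possible constant and with $w(\co\ga)\le2$ gives only a bound of order $\sqrt n\,2^n$ in the unit ball $B^n$. Theorem \ref{main} accounts for the difference: in the mean width parametrization, the remaining length of a SEP decays like a Gaussian function of the parameter.

The second is an asymptotic formula. The sequence $2^{-n}L(B^n)$ is not decreasing, and
$$L(B^n)=(\kappa+o(1))\,2^n,\qquad1\le\kappa\le8 .$$
The same formula holds for the gradient trajectories of convex functions (theorem \ref{flows}). The value of $\kappa$ is not determined here.

The main tool is a reduction of the dimension. If an initial part of $\ga$ has large mean width, then the rest of $\ga$ has a short projection on a subspace of large dimension $k$. Replacing that projection by its arc length gives a self expanding set in $\R^{n-k+1}$ which is at least as long, and an induction gains a factor $2^{1-k}$. The initial part, where the mean width is small, requires a bound of the form \eqref{old} with a constant of exactly the right order, also across the jumps of $\ga$.

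The paper is organized as follows. Notation is fixed in \S2. In \S3 the increase of the mean width across a jump is estimated. The reduction of the dimension and the proof of \eqref{new} are in \S4. In \S5 it is shown that one more dimension allows the length of an arbitrary SEP to be almost doubled, and the results on $L(K)$ follow. Gradient trajectories and expanding couples are treated in \S6. Two computations are left to the appendix.

\section{Preliminaries and definitions}

Let $n\ge1$. A convex body is a nonempty compact convex set $K\subset\rn$, and $H_K$ is its support function. The closed convex hull of a set $A$ is $\co A$, and $K^p=\co(K\cup\{p\})$ is a simple cap body. The dual of a convex cone $T$ is
$$T^*=\{x:\ip xp\ge0\ \ \forall p\in T\}.$$

Let $\mu$ be the standard Gaussian measure on $\rn$ and let $\xi$ be a random vector with law $\mu$. The mean width will be normalized as the first intrinsic volume:
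\begin{equation}\label{V}
V(K)=\sqrt{2\pi}\;\EE H_K(\xi)=\pi\frac{\omega_n}{\omega_{n+1}}\,w(K).
\end{equation}
The functional $V$ is monotone, and continuous in the Hausdorff distance. For a segment it equals the length, while $V(B^n)\sim\sqrt{2\pi n}$.

\begin{definition}
The length $\|\ga\|$ of a self expanding set is the supremum of $\sum_i|x_i-x_{i-1}|$ over the finite chains $x_0\prec\dots\prec x_m$ in $\ga$. The length of the projection of $\ga$ on a subspace is defined by projecting these chains. For $x\in\ga$ let
$$\ga_x=\{y\in\ga:y\preceq x\},\qquad\ga^x=\{y\in\ga:y\succeq x\}.$$
\end{definition}

Thus jumps count in the length, and $\|\ga\|=\|\ga_x\|+\|\ga^x\|$. By \cite[theorem 4.8]{LMV}, a SEP has a continuous, one-to-one, increasing parametrization on a compact interval, namely the inverse of $x\mapsto w(\co\ga_x)$. In particular, if $\ga$ is a SEP, so are $\ga_x$ and $\ga^x$.

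\begin{lemma}\label{elem}
Let $\ga$ be a self expanding set.
\begin{enumerate}
\item[(i)] If $x_1\prec x_2\prec x$, then $\ip{x-x_1}{x-x_2}\ge\frac12|x-x_2|^2$.
\item[(ii)] If $x\preceq x'\prec x''$, then $z\mapsto|x''-z|^2-|x'-z|^2$ is affine, and nonnegative on $\co\ga_x$.
\end{enumerate}
Moreover, an absolutely continuous map $x:[0,l]\to\rn$ with $\dot x\neq0$ a.e.\ is a one-to-one increasing parametrization of a SEP if and only if, for a.e.\ $s$,
\begin{equation}\label{normal}
\ip{\dot x(s)}{x(s)-x(r)}\ge0\qquad\forall r\in[0,s].
\end{equation}
\end{lemma}

\begin{proof}
Statement (i) is the inequality $|(x-x_1)-(x-x_2)|^2\le|x-x_1|^2$. In (ii) the quadratic terms cancel, and the function is nonnegative on $\ga_x$ by \eqref{se}. Condition \eqref{normal} means that, for each $r$, $|x(s)-x(r)|$ is not decreasing for $s\ge r$. Then $x(s)=x(r)$ would make $x$ constant on $[r,s]$, so $x$ is one-to-one.
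\end{proof}

\section{Variation of the mean width of cap bodies}

Let $S\subset\rn\setminus\{0\}$ be a nonempty finite set with $\ip p{p'}\ge0$ for all $p,p'\in S$. Let $T$ be the convex cone generated by $S$ and let $C=T^*$. Then $T\subset C$, and the sum of the elements of $S$ is an interior point of $C$. The function
\begin{equation}\label{rho}
\rho(x)=\max\Big\{0,\ \min_{p\in S}\ip xp\Big\}
\end{equation}
is positive exactly on the interior of $C$.

Part (i) of the next theorem will be used for paths, and part (ii) for jumps. The idea of combining two Gaussian vectors with the projection on a cone comes from the estimate in \cite[\S6]{HPS}. Here the two vectors are joined by a rotation, as in the Maurey--Pisier proof of Gaussian concentration.

\begin{theorem}\label{cones}
\begin{enumerate}
\item[(i)] $\mu(C)\ge2^{-n}$.
\item[(ii)] Let $0<\delta\le1/2$, and let $U\subset T$ be a nonempty finite set of unit vectors with $\ip q{q'}\ge\delta$ for all $q,q'\in U$. Then $\phi(x)=\min_{q\in U}\ip xq$ satisfies
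$$\int_C\phi\,d\mu\ge\delta\,2^{-n-3}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
The two parts are proved together. For (i), $U$ can consist of any one unit vector of $T$.

{\em Step a)}: Let $0<\vare<1$, $N=n+2\vare$, and $f_k=\rho^\vare\phi^k$ for $k=0,1,2$. The function $f_k$ is continuous, positive in the interior of $C$, zero elsewhere, and positively homogeneous of degree $k+\vare$. It belongs to $W^{1,1}_{loc}$, because $|\nabla\rho^\vare|\le\sum_{p\in S}|p|\,|\ip xp|^{\vare-1}$. Almost everywhere in $C$ one has $\nabla\rho\in S$ and $\nabla\phi\in U$, so $\nabla f_k\in T$ a.e.

Let $\eta$ be an independent copy of $\xi$. For $\pi/2\le\theta\le\pi$ set
\begin{equation}\label{W}
W_t=\xi\cos t+\eta\sin t,\qquad X=-W_0,\qquad Y=W_\theta,
\end{equation}
and $G_{jk}(\theta)=\EE f_j(X)f_k(Y)$. The functions $G_{jk}=G_{kj}$ are positive and continuous, and they are smooth for $\theta<\pi$. At the end points,
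\begin{equation}\label{ends}
G_{jk}(\pi/2)=\int f_j\,d\mu\int f_k\,d\mu,\qquad G_{jk}(\pi)=\int f_jf_k\,d\mu .
\end{equation}

{\em Step b)}: For $s\ge0$ let $P$ be the metric projection on the closed convex set $D=s\co U+T$, and let
$$\psi(z)=\max_{y\in D}\Big(\ip zy-\tfrac12|y|^2\Big)=\tfrac12|z|^2-\tfrac12\dist(z,D)^2 .$$
Then $\nabla\psi=P$. Since $D+T\subset D\subset T$, for all $z\in\rn$, $p\in T$ and $q\in U$,
\begin{equation}\label{signs}
\ip{P(z)-z}p\ge0,\qquad\ip{P(z)}p\ge0,\qquad\ip{P(z)}q\ge s\delta .
\end{equation}
Moreover $2\psi(z)\le|z|^2$. Testing the maximum on $sU$ gives $2\psi(-z)\ge-2s\phi(z)-s^2$.

Apply lemma \ref{identity} of the appendix to $f_j$, $f_k$ and $\psi$. The vector $a$ of that lemma lies in $T$, so the term containing it is nonnegative by \eqref{signs}. Hence, for $\pi/2\le\theta<\pi$,
\begin{equation}\label{basic}
\begin{split}
(N+j+k)G_{jk}-\theta G_{jk}'\ge{}&-\EE\big[(2s\phi(X)+s^2)f_j(X)f_k(Y)\big]\\
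&+2\int_0^\theta\sin(\theta-t)\,\EE\big[f_j(X)\ip{P(W_t)}{\nabla f_k(Y)}\big]\,dt .
\end{split}
\end{equation}
For $s=0$ the right hand side is nonnegative. Thus
\begin{equation}\label{mono}
\theta^{-N-j-k}G_{jk}(\theta)\quad\text{is not increasing on }[\pi/2,\pi].
\end{equation}
With $j=k=0$ this gives $(\int f_0\,d\mu)^2\ge2^{-N}\int f_0^2\,d\mu$. As $\vare\to0$ it becomes $\mu(C)^2\ge2^{-n}\mu(C)$, which proves (i).

{\em Step c)}: Let $j=k=1$. From $\nabla f_1=\phi\nabla f_0+f_0\nabla\phi$ and \eqref{signs},
$$\ip{P(W_t)}{\nabla f_1(Y)}\ge s\delta f_0(Y).$$
Since $\int_0^\theta\sin(\theta-t)\,dt\ge1$, inequality \eqref{basic} gives, for every $s\ge0$,
$$(N+2)G_{11}-\theta G_{11}'\ge2s\,(\delta G_{10}-G_{12})-s^2G_{11}.$$
Let $r=G_{11}/G_{12}$. As $f_1^2=f_0f_2$, the Cauchy--Schwarz inequality gives $G_{10}\ge rG_{11}$. For each $\theta$ choose $s=\delta r$ and divide by $G_{11}$:
\begin{equation}\label{riccati}
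N+2-\theta\,\frac{G_{11}'}{G_{11}}\ge\delta^2r^2-2\delta\ge\delta^2r^2-1 .
\end{equation}
Set $u=\theta^{-N-3}G_{11}$ and $v_0=(\pi/2)^{-N-3}G_{12}(\pi/2)$. By \eqref{mono} for $G_{12}$, one has $r\ge u/v_0$. Hence \eqref{riccati} implies
$$-\theta\,\frac{u'}u\ge\frac{\delta^2u^2}{v_0^2},\qquad\text{that is}\qquad(u^{-2})'\ge\frac{2\delta^2}{\theta v_0^2}.$$
Integration over $[\pi/2,\pi]$ and $2\log2>1$ give $v_0\ge\delta u(\pi)$. By \eqref{ends} this reads
$$\int f_1\,d\mu\int f_2\,d\mu\ge\delta\,2^{-N-3}\int f_1^2\,d\mu .$$
As $\vare\to0$, both $\int f_2\,d\mu$ and $\int f_1^2\,d\mu$ tend to $\int_C\phi^2d\mu>0$, and (ii) follows.
\end{proof}

\begin{theorem}\label{jump}
Let $x_0\prec\dots\prec x_m$, $m\ge1$, be a finite self expanding set in $\rn$, and let $K=\co\{x_0,\dots,x_{m-1}\}$. Then
$$V(K^{x_m})-V(K)\ge2^{-n-7}\,|x_m-x_{m-1}| .$$
\end{theorem}

\begin{proof}
Let $d=|x_m-x_{m-1}|$, $p_i=x_m-x_i$ and $S=\{p_0,\dots,p_{m-1}\}$. By lemma \ref{elem}(i),
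\begin{equation}\label{acute}
\ip{p_i}{p_j}\ge\tfrac12|p_j|^2\qquad\text{for }i<j .
\end{equation}
So the notation of this section applies, and $H_{K^{x_m}}-H_K=\rho$. Moreover
$$d\le|x_m-x_i|+|x_{m-1}-x_i|\le2|p_i| .$$
Therefore each $p\in S$ contributes to one of the sets
$$U_k=\big\{p/|p|:\ p\in S,\ 2^{k-1}d\le|p|<2^kd\big\},\qquad k=0,1,2,\dots$$
Only the nonempty ones are considered below. By \eqref{acute}, any two vectors of $U_k$ have scalar product at least $1/4$.

Let $\phi_k(x)=\min_{q\in U_k}\ip xq$, let $\nu$ be the measure $\mu$ conditioned on $C$, and let $c=2^{-n-5}/\mu(C)$. Theorem \ref{cones}(ii) gives $I_k:=\int\phi_k\,d\nu\ge c$.

The measure $\nu$ is log-concave by the Pr\'ekopa--Leindler inequality, and $\phi_k$ is concave and nonnegative on $C$. Hence $h(t)=\nu\{\phi_k\ge t\}$ is log-concave with $h(0)=1$, and so $h(t+t')\le h(t)h(t')$ for $t,t'\ge0$. It follows that $I_k=\int_0^\infty h\le t+h(t)I_k$, whence
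$$\nu\{\phi_k<t\}\le t/I_k\le t/c .$$
On $C$ one has $\rho\ge d\min_k2^{k-1}\phi_k$. Thus
$$\nu\{\rho<td\}\le\sum_{k\ge0}\frac{2^{1-k}t}c=\frac{4t}c,\qquad
\int\rho\,d\nu\ge d\int_0^{c/4}\Big(1-\frac{4t}c\Big)dt=\frac{cd}8 .$$
So $\int\rho\,d\mu\ge2^{-n-8}d$. The statement follows from \eqref{V} and $\sqrt{2\pi}>2$.
\end{proof}

\section{The length of self expanding sets}

The following bound will be applied to the initial part of $\ga$.

\begin{proposition}\label{width}
Every self expanding set in $\rn$ satisfies $\|\ga\|\le2^{n+7}V(\co\ga)$. If $\ga$ is a SEP and $x\prec x'$, then
\begin{equation}\label{lip}
\|\ga_{x'}\|-\|\ga_x\|\le2^{n-1}\big(V(\co\ga_{x'})-V(\co\ga_x)\big);
\end{equation}
in particular $\|\ga\|\le2^{n-1}V(\co\ga)$.
\end{proposition}

\begin{proof}
The first statement follows by adding the inequalities of theorem \ref{jump} along a finite chain. Hence a SEP is rectifiable. Let $x(s)$ be its arc length parametrization and let $v(s)=V(\co\ga_{x(s)})$. As $v$ is not decreasing, it is enough to prove that $v'\ge2^{1-n}$ a.e.

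Fix an interior value $s$ at which $v'(s)$ and $u=\dot x(s)$ exist, with $|u|=1$. The normal cone to $\co\ga_{x(s)}$ at $x(s)$ is
$$C=\{g:\ip g{x(s)-x(r)}\ge0\ \ \forall r<s\}.$$
The vectors $x(s)-x(r)$ have nonnegative scalar products, and countably many of them suffice to define $C$. So $C$ is a decreasing intersection of cones as in \S3, and $\mu(C)\ge2^{-n}$.

The vector $u$ is a limit of positive multiples of the vectors $x(s)-x(r)$. Hence $u\in C$, and $\ip gu\ge0$ on $C$. Thus a line parallel to $u$ either misses $C$ or meets it in a half line $\ip gu\ge t_0$ with $t_0\ge0$. A standard Gaussian variable conditioned on such a half line has mean at least $\sqrt{2/\pi}$. By Fubini's theorem,
$$\int_C\ip gu\,d\mu(g)\ge\sqrt{2/\pi}\;\mu(C).$$
On $C$ the support function of $\co\ga_{x(s)}$ equals $\ip g{x(s)}$. So, for $h>0$,
$$v(s+h)-v(s)\ge\sqrt{2\pi}\int_C\ip g{x(s+h)-x(s)}\,d\mu(g).$$
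Therefore $v'(s)\ge2\mu(C)\ge2^{1-n}$.
\end{proof}

Inequality \eqref{new} does not follow from this proposition, because $V(\co\ga)/\diam\ga$ is unbounded even among paths.

\begin{ex}
Join the vectors $e_1,\dots,e_n$ of an orthonormal basis, in this order, by quarters of great circles. The scalar product with any point of this curve $\ga$ does not increase along the later points, so $\ga$ is a SEP. Its diameter is $\sqrt2$, while $V(\co\ga)\ge\sqrt{2\pi}\,\EE\max_i\xi_i\to\infty$ as $n\to\infty$.
\end{ex}

The next two lemmas give the reduction of the dimension.

\begin{lemma}[straightening]\label{straight}
Let $\ga$ be a finite self expanding set, or a SEP, in $\rn$. Assume that its projection on a subspace $E$ of dimension $k\ge1$ has length at most $\Lambda$. Then there is a finite self expanding set, respectively a SEP, $\tilde\ga\subset\R^{n-k+1}$ with
$$\|\tilde\ga\|\ge\|\ga\|,\qquad(\diam\tilde\ga)^2\le(\diam\ga)^2+\Lambda^2 .$$
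\end{lemma}

\begin{proof}
Write $x=(y,z)\in E\times E^\perp$, and let $\tau(x)$ be the length of the projection of $\ga_x$ on $E$. Set $\Phi(x)=(\tau(x),z)\in\R\times E^\perp$.

Let $x_1\prec x_2\prec x_3$, with $x_i=(y_i,z_i)$ and $\tau_i=\tau(x_i)$. For $i<j$ one has $|y_j-y_i|\le\tau_j-\tau_i$. The same holds for any two ordered points, so $\Phi$ does not decrease distances and is one-to-one. Moreover
\begin{align*}
|y_3-y_1|^2-|y_2-y_1|^2&=|y_3-y_2|^2+2\ip{y_3-y_2}{y_2-y_1}\\
&\le(\tau_3-\tau_1)^2-(\tau_2-\tau_1)^2 .
\end{align*}
Adding $|z_3-z_1|^2-|z_2-z_1|^2$ to both sides shows that $\tilde\ga=\Phi(\ga)$, with the order of $\ga$, satisfies \eqref{se}. If $\ga$ is a SEP, then $\Phi$ is Lipschitz with respect to the arc length of $\ga$, so $\tilde\ga$ is a SEP. The bound for the diameter follows from $0\le\tau\le\Lambda$.
\end{proof}

\begin{lemma}\label{cov}
Let $\ga\subset\rn$ be a self expanding set with $\diam\ga\le1$, and let $x\in\ga$. There are numbers $\la_1\ge\dots\ge\la_n\ge0$ such that:
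\begin{enumerate}
\item[(i)] $\sum_k\la_k\le1/2$ and $V(\co\ga_x)\le\sqrt{2\pi}\sum_k\sqrt{\la_k}$;
\item[(ii)] if $\la_k>0$, the projection of $\ga^x$ on some subspace of dimension $k$ has length at most $1/\la_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\co\ga_x$. Almost surely $Z=\nabla H_K(\xi)$ exists, belongs to $K$ and satisfies $\ip\xi Z=H_K(\xi)$. Let $\bar z=\EE Z\in K$, and let $\Sigma$ be the covariance matrix of $Z$. Let $\la_1\ge\dots\ge\la_n$ be its eigenvalues, with orthonormal eigenvectors $e_1,\dots,e_n$.

If $Z'$ is an independent copy of $Z$, then $\sum_k\la_k=\frac12\EE|Z-Z'|^2\le\frac12$. By the Cauchy--Schwarz inequality,
$$\EE H_K(\xi)=\sum_k\EE\big[\ip\xi{e_k}\ip{Z-\bar z}{e_k}\big]\le\sum_k\sqrt{\la_k}.$$
This proves (i).

Let $x\preceq x'\prec x''$, $v=x''-x'$ and $Q(z)=|x''-z|^2-|x'-z|^2$. By lemma \ref{elem}(ii), $Q(Z)\ge0$ and $\EE Q(Z)=Q(\bar z)$. Since $2\ip v{Z-\bar z}=Q(\bar z)-Q(Z)$, it follows that
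$$\EE|\ip v{Z-\bar z}|\le Q(\bar z).$$
Let $\Pi$ be the orthogonal projection on the span of $e_1,\dots,e_k$. As $|Z-\bar z|\le1$,
$$\la_k|\Pi v|\le|\Sigma v|=\big|\EE[\ip v{Z-\bar z}(Z-\bar z)]\big|\le|x''-\bar z|^2-|x'-\bar z|^2 .$$
Along a chain in $\ga^x$ the right hand sides telescope to at most $1$. This proves (ii).
\end{proof}

\begin{theorem}\label{main}
Let $\ga$ be a self expanding set in $\rn$.
\begin{enumerate}
\item[(i)] $\|\ga\|\le2^{n+10}\diam\ga$.
\item[(ii)] If $\ga$ is a SEP, then $\|\ga\|\le2^{n+2}\diam\ga$.
\item[(iii)] If $\ga$ is a SEP, $x\in\ga$, $t\ge0$ and $V(\co\ga_x)\ge(2+t)\diam\ga$, then
$$\|\ga^x\|\le2^{n+8}e^{-t^2/5}\diam\ga .$$
\end{enumerate}
\end{theorem}

\begin{proof}
It is enough to prove (i) for finite sets. Finite sets and SEP are treated at the same time, with $A_n=2^{n+7}$ for the first class and $A_n=2^{n-1}$ for the second. In each class $\|\ga\|\le A_nV(\co\ga)$ by proposition \ref{width}. The inequality to be proved is
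\begin{equation}\label{ind}
\|\ga\|\le8A_n\diam\ga .
\end{equation}
Assume that it holds in all smaller dimensions; for $n=1$ nothing is assumed. Normalize $\diam\ga=1$.

{\em Step a)}: For every $x\in\ga$ and every integer $j\ge1$,
\begin{equation}\label{dich}
\|\ga^x\|\ge2^{8-j}A_n\quad\Longrightarrow\quad V(\co\ga_x)\le\sqrt{\pi j}+1.7 .
\end{equation}
To prove this, let $\la_k$ be the numbers of lemma \ref{cov}, and let $j<k\le n$ with $\la_k>0$. Lemma \ref{straight} applies to $\ga^x$ with $\Lambda=1/\la_k\ge2$. It gives a set of the same class in dimension $n-k+1<n$, with length at least $\|\ga^x\|$ and diameter at most $\sqrt{1+\Lambda^2}\le\frac98\Lambda$. By the induction hypothesis,
$$2^{8-j}A_n\le8\cdot2^{1-k}A_n\cdot\frac9{8\la_k},\qquad\text{that is}\qquad\la_k\le\frac9{256}\,2^{-(k-j-1)} .$$
Hence $\sum_{k>j}\sqrt{\la_k}\le\frac3{16}(2+\sqrt2)<0.65$. On the other hand, $\sum_k\la_k\le1/2$ gives $\sum_{k\le j}\sqrt{\la_k}\le\sqrt{j/2}$. As $0.65\sqrt{2\pi}<1.7$, lemma \ref{cov}(i) yields \eqref{dich}.

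{\em Step b)}: If $\|\ga\|\le A_n$, then \eqref{ind} holds. Otherwise let $x$ be the last point of $\ga$ with $\|\ga^x\|\ge A_n$. For a SEP, $\|\ga^x\|=A_n$. For a finite set, $\|\ga^x\|\le A_n+1\le1.2A_n$. By \eqref{dich} with $j=8$,
$$V(\co\ga_x)\le\sqrt{8\pi}+1.7<6.8 .$$
Therefore $\|\ga\|=\|\ga_x\|+\|\ga^x\|\le6.8A_n+1.2A_n=8A_n$. This proves \eqref{ind}, hence (i) and (ii).

{\em Step c)}: Under the assumptions of (iii) let $j=\lfloor t^2/\pi\rfloor$. Then $\|\ga^x\|\le2^{8-j}A_n$. For $j=0$ this follows from \eqref{ind}. For $j\ge1$ it follows from \eqref{dich}, since $\sqrt{\pi j}+1.7<2+t$. Finally
$$2^{8-j}A_n\le2^{n+8}\,2^{-t^2/\pi}\le2^{n+8}e^{-t^2/5}.\qedhere$$
\end{proof}

\section{Long self expanding paths}

Icking, Klein and Langetepe \cite{IKL} used arcs of cycloids to obtain a planar SEP which is close to a segment and twice as long. The same arcs can be placed along an arbitrary SEP, after a perturbation which makes \eqref{normal} strict on most of the path.

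\begin{theorem}\label{double}
Let $\ga\subset\rn$ be a SEP and let $\delta>0$. There is a SEP in $\R^{n+1}$ with length at least $2\|\ga\|-\delta$, whose Hausdorff distance from $\ga\times\{0\}$ is at most $\delta$.
\end{theorem}

\begin{proof}
It can be assumed that $l=\|\ga\|>0$. Let $x:[0,l]\to\rn$ be the arc length parametrization, and let $0<\vare<1$.

{\em Step a)}: Set $y(s)=x(0)+\int_0^s(1+\vare t)\dot x(t)\,dt$. Integration by parts gives
$$y(s)-y(r)=(1+\vare r)(x(s)-x(r))+\vare\int_r^s(x(s)-x(t))\,dt .$$
Let $m(s,r)=\ip{\dot x(s)}{x(s)-x(r)}$. By \eqref{normal}, for a.e.\ $s$ and all $r\le s$,
\begin{equation}\label{weak}
\ip{\dot y(s)}{y(s)-y(r)}\ge m(s,r)+\vare\int_r^sm(s,t)\,dt\ge0 .
\end{equation}
For $h>0$ let $I_h$ be the measurable set of those $s\in[h,l]$ at which $\dot x(s)$ exists and
$$m(s,r)\ge(1-\vare)^2(s-r)\qquad\forall r\in[s-h,s].$$
Since $|\dot x|=1$ a.e., these sets increase to a set of full measure as $h\to0$. Fix $h$ with $|I_h|\ge(1-\vare)l$, and let $c=\vare(1-\vare)^2h^2/2$. In the middle expression of \eqref{weak}, use the first term if $r\ge s-h$ and the second if $r<s-h$. Then, for a.e.\ $s\in I_h$ and all $r\le s$,
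\begin{equation}\label{strict}
\ip{\dot y(s)}{y(s)-y(r)}\ge\min\{(1-\vare)^2(s-r),\ c\}.
\end{equation}

{\em Step b)}: Let $\sigma(s)=(1-\vare)\,|I_h\cap[0,s]|$. Choose $0<\la\le\min\{c/2,\vare\}$ so that $\sigma(l)/\la$ is an integer. With the function $\zeta$ of lemma \ref{cycloid}, set
$$z(s)=\la\,\zeta(\sigma(s)/\la).$$
This function is absolutely continuous, because $\zeta$ is so and $\sigma$ is monotone and Lipschitz. The set where $\sigma/\la$ is an integer consists of finitely many points or intervals, on each of which $\sigma$ and $z$ are constant; elsewhere the chain rule applies. So $\dot z=0$ a.e.\ outside $I_h$, and $\dot z=(1-\vare)\zeta'(\sigma/\la)$ a.e.\ in $I_h$.

By lemma \ref{cycloid}, for a.e.\ $s\in I_h$ and all $r\le s$,
$$\dot z(s)(z(s)-z(r))\ge-(1-\vare)\min\{\sigma(s)-\sigma(r),\,2\la\}\ge-\min\{(1-\vare)^2(s-r),\ c\}.$$
Together with \eqref{strict} in $I_h$ and \eqref{weak} outside $I_h$, this shows that the curve $(y(s),z(s))$ satisfies \eqref{normal}. Hence it is a SEP.

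Since $|\dot y|\ge1\ge\dot\sigma$, its length is at least
$$\int_0^l\sqrt{\dot\sigma^2+\dot z^2}\,ds=\la\int_0^{\sigma(l)/\la}\sqrt{1+\zeta'(t)^2}\,dt=2\sigma(l)\ge2(1-\vare)^2l .$$
Finally $|y-x|\le\vare l^2/2$ and $|z|\le\pi\vare/2$. A small $\vare$ gives the statement.
\end{proof}

\begin{theorem}\label{order}
\begin{enumerate}
\item[(i)] For every convex body $K\subset\rn$ with interior points,
$$2^{n-1}\diam K\le L(K)\le2^{n+2}\diam K .$$
\item[(ii)] The sequence $2^{-n}L(B^n)$ is not decreasing and converges to a number $\kappa\in[1,8]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound in (i) is theorem \ref{main}(ii). For the lower bound, take a segment in the interior of $K$ with length close to $\diam K$, and apply theorem \ref{double} $n-1$ times with small $\delta$.

If $\ga\subset B^n$, the path given by theorem \ref{double} lies in $(1+\delta)B^{n+1}$. Rescaling and letting $\delta\to0$ gives $L(B^{n+1})\ge2L(B^n)$. Now (ii) follows from (i).
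\end{proof}

\begin{rem}
The paths just constructed near a unit segment have $V(\co\ga)$ close to $1$ and length close to $2^{n-1}$. So the constant in \eqref{lip} cannot be decreased, and the best constant in \eqref{old} is $2^{n-1}\pi\omega_n/\omega_{n+1}$, of order $\sqrt n\,2^n$.
\end{rem}

\begin{rem}
In the plane, the supremum of the ratio between the length of a SEP and the distance of its end points is $5.3331\ldots$ \cite{IKL}. A SEP lies in the ball centered at its first point whose boundary contains its last point. Hence $L(B^2)\ge5.33$ and $\kappa>1.33$. The exact value of $\kappa$, and the existence of the corresponding limit for disconnected sets, are left open.
\end{rem}

\section{Steepest descent curves}

Restricting to gradient trajectories of convex functions does not change the maximal length. The first step below is Moreau's catching-up scheme, which is also used in \cite[\S6]{LMV}.

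\begin{theorem}\label{flows}
Let $K\subset\rn$ be a convex body. Then $L(K)$ is the supremum of the lengths of the solutions $z:[0,\infty)\to K$ to $\dot z=-\nabla f(z)$, where $f$ ranges over the convex functions on $\rn$ with Lipschitz gradient.
\end{theorem}

\begin{proof}
A compact arc of a nonconstant solution, run backwards, satisfies \eqref{normal} by convexity. So the supremum is at most $L(K)$. Conversely, let $\ga\subset K$ be a SEP with arc length parametrization $x:[0,l]\to K$, $l>0$.

{\em Step a)}: For an integer $m\ge1$ let $h=l/m$, $x_i=x(ih)$ and $K_i=\co\ga_{x_i}$. Let $P_i$ be the projection on $K_i$. Define $y_m=x_m$, $y_i=P_i(y_{i+1})$ and $d_i=|y_i-x_i|$.

Since $K_{i+1}\subset K_i+hB^n$, one has $|y_{i+1}-y_i|\le h$. Moreover $d_i\le|y_{i+1}-x_i|$ because $x_i\in K_i$, and $d_i\le|y_i-x_{i+1}|$ by lemma \ref{elem}(ii). Hence
$$2d_i^2\le|y_{i+1}-x_i|^2+|y_i-x_{i+1}|^2=d_i^2+d_{i+1}^2+2\ip{y_{i+1}-y_i}{x_{i+1}-x_i}.$$
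Thus $d_i^2\le d_{i+1}^2+2h^2$, and so $d_i^2\le2lh$ for all $i$. The polygons with vertices $y_i$ therefore converge uniformly to $x(\cdot)$. By lower semicontinuity of the length,
\begin{equation}\label{poly}
\liminf_{m\to\infty}\sum_i|y_{i+1}-y_i|\ge l .
\end{equation}

{\em Step b)}: Fix $m$. For $M>1$ let
$$f_M=\frac12\sum_{j=0}^{m-1}M^j\dist(\cdot,K_j)^2,$$
and let $z_M$ be the corresponding solution with $z_M(0)=y_m$. The equation has the form $\dot z=c\,(q(z)-z)$, where $c=\sum_jM^j$ and $q(z)\in K$ is a convex combination of the points $P_j(z)$. So $z_M$ stays in $K$.

There are times $0=t_m\le\dots\le t_0$, depending on $M$, such that $z_M(t_i)\to y_i$ as $M\to\infty$. Indeed, suppose that $t_{i+1}$ has been found, and set
$$Z(t)=z_M(t_{i+1}+M^{-i}t),\qquad Y(t)=y_i+e^{-t}(y_{i+1}-y_i),\qquad t\ge0 .$$
Then $\dot Z=-M^{-i}\nabla f_M(Z)$. Since $P_i(Y(t))=y_i$ and $Y(t)\in K_j$ for $j>i$, the curve $Y$ solves the same equation up to an error of norm at most $m\diam K/M$. Monotonicity of $\nabla f_M$ gives
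$$|Z(t)-Y(t)|\le|Z(0)-y_{i+1}|+\frac{t\,m\diam K}M .$$
So $t_i=t_{i+1}+M^{-i}\sqrt M$ has the required property.

Hence the lower limit of the lengths of $z_M$, as $M\to\infty$, is at least $\sum_i|y_{i+1}-y_i|$. With \eqref{poly} this concludes the proof.
\end{proof}

Let $(\ga,\mathfrak F)$ be an expanding couple \cite[definition 6.3]{LMV}, where the nested family $\mathfrak F$ has minimum $K_1$ and maximum $K_2$. Only the following part of that definition is needed: $\ga\subset K_2$ is a SEP, and
\begin{equation}\label{ec}
|x-y|\le|x'-y|\qquad\text{for }y\in K_1,\ x\in\ga\setminus K_1,\ x\prec x' .
\end{equation}
The constant $2c_n^{(1)}$ of \cite[theorem 6.7]{LMV} can now be replaced by $2^{n+3}$.

\begin{cor}
With the Hausdorff distance, $\|\ga\setminus K_1\|\le2^{n+3}\dist(K_1,K_2)$.
\end{cor}

\begin{proof}
No point $x'\in K_1$ can follow a point of $\ga\setminus K_1$, by \eqref{ec} with $y=x'$. So $\ga\setminus K_1$, if not empty, is a final arc of $\ga$, and its closure is a SEP. Let $y$ be the projection on $K_1$ of the last point of $\ga$. By \eqref{ec} the arc lies in the closed ball with center $y$ and radius $\dist(K_1,K_2)$. Theorem \ref{main}(ii) applies.
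\end{proof}

\section{Appendix}

\begin{lemma}\label{identity}
Let $f,g\in W^{1,1}_{loc}(\rn)$ be continuous and positively homogeneous of degrees $\alpha,\beta>0$, and let $\psi$ have a Lipschitz gradient $P$. Let $0<\theta<\pi$, let $W_t,X,Y$ be as in \eqref{W}, and set
$$F=f(X)g(Y),\quad a=g(Y)\nabla f(X),\quad b=f(X)\nabla g(Y),\quad G(\theta)=\EE F .$$
Then
\begin{align*}
(n+\alpha+\beta)G-\theta G'={}&\EE\big[(|Y|^2-2\psi(Y)+2\psi(-X))F\big]\\
&+2\int_0^\theta\sin t\;\EE\ip{P(W_t)-W_t}a\,dt\\
&+2\int_0^\theta\sin(\theta-t)\;\EE\ip{P(W_t)}b\,dt .
\end{align*}
\end{lemma}

\begin{proof}
The pair $(X,Y)$ has a nondegenerate Gaussian density which is smooth in $\theta$. By homogeneity, $f(x)g(y)$ and its gradient are integrable against this density times any polynomial, locally uniformly in $\theta$. So the chain rule and the Gaussian integrations by parts below extend from smooth compactly supported functions by cutoff and mollification. Euler's identities give $\ip Xa=\alpha F$ and $\ip Yb=\beta F$. Let $M=\EE\ip Ya$.

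For each $t$ the vectors $W_t$ and $\dot W_t$ are independent with law $\mu$, and
\begin{equation}\label{rot}
X=-W_t\cos t+\dot W_t\sin t,\qquad Y=W_t\cos(\theta-t)+\dot W_t\sin(\theta-t).
\end{equation}
Taking $t=\theta$ shows that $(X,Y)$ has the law of $(-\xi\cos\theta+\eta\sin\theta,\ \xi)$. In this representation $dX/d\theta=(Y+X\cos\theta)/\sin\theta$, so
\begin{equation}\label{a1}
G'\sin\theta=M+\alpha G\cos\theta .
\end{equation}
Integration by parts in $Y=W_\theta$, with $\dot W_\theta$ fixed, gives
\begin{equation}\label{a2}
\EE[|Y|^2F]=nG+\EE\ip Y{b-a\cos\theta}=(n+\beta)G-M\cos\theta .
\end{equation}
From $W_t\sin\theta=Y\sin t-X\sin(\theta-t)$ and \eqref{a1},
\begin{equation}\label{a3}
\begin{split}
2\int_0^\theta\sin t\;\EE\ip{W_t}a\,dt&=\frac{M(\theta-\sin\theta\cos\theta)-\alpha G(\sin\theta-\theta\cos\theta)}{\sin\theta}\\
&=\theta G'-M\cos\theta-\alpha G .
\end{split}
\end{equation}
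Finally $\psi(Y)-\psi(-X)=\int_0^\theta\ip{P(W_t)}{\dot W_t}\,dt$. For each $t$ integrate by parts in $\dot W_t$, with $W_t$ fixed, using \eqref{rot}:
\begin{equation}\label{a4}
\EE\big[(\psi(Y)-\psi(-X))F\big]=\int_0^\theta\EE\ip{P(W_t)}{a\sin t+b\sin(\theta-t)}\,dt .
\end{equation}
By \eqref{a4}, the terms with $\psi$ and $P$ on the right hand side of the statement cancel. What remains is \eqref{a2} minus \eqref{a3}, which equals $(n+\alpha+\beta)G-\theta G'$.
\end{proof}

\begin{lemma}\label{cycloid}
Let $\zeta:\R\to\R$ be the locally absolutely continuous function with $\zeta(0)=0$ and
$$\zeta'(k+u)=(-1)^k\sqrt{\frac u{1-u}},\qquad k\in\mathbb Z,\quad0<u<1 .$$
Then $0\le\zeta\le\pi/2$, and the graph of $\zeta$ over each interval $[k,k+1]$ has length $2$. For $t\notin\mathbb Z$ and $r\le t$,
$$\zeta'(t)\,(\zeta(t)-\zeta(r))\ge-\min\{t-r,\ 2\}.$$
\end{lemma}

\begin{proof}
The function $\zeta$ increases from $0$ to $\pi/2$ on $[0,1]$, and $\zeta(t+1)=\pi/2-\zeta(t)$. The length of each arc is $\int_0^1(1-u)^{-1/2}du=2$.

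As $\zeta$ has period $2$, it is enough to prove that
$$Q(r):=t-r+\zeta'(t)(\zeta(t)-\zeta(r))\ge0\qquad\text{for }r\le t .$$
By the symmetry above it can be assumed that $0<t<1$. On $[0,t]$ the inequality is clear. On $(-1,0)$ the derivative
$$Q'(r)=-1+\sqrt{\frac t{1-t}}\sqrt{\frac{1+r}{-r}}$$
is increasing and vanishes at $r=-t$. Since
$$\zeta(-t)-\zeta(t)=\int_0^t\frac{1-2u}{\sqrt{u(1-u)}}\,du=2\sqrt{t(1-t)},$$
the minimum of $Q$ on $[-1,0]$ is $Q(-t)=0$. If $r<-1$, then $\zeta(r)=\zeta(r')$ for some $r'\in[-1,0]$, and $Q(r)\ge Q(r')\ge0$.
\end{proof}

\end{document}
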